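# Quickly excluding a rainbow grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protopapas, Thilikos, and Wiederrecht described the structure of graphs with $q$ sets of coloured vertices that have no $(k\times k)$-grid minor with all colours in every branch set. Their bounds are triply exponential in $q$. Gorsky, Protopapas, and Wiederrecht obtained polynomial bounds for $q=1$ and left the general case open. We prove bounds that are polynomial in both $q$ and $k$. We also determine the two topological parameters of the theorem up to constant factors. The optimal Euler genus is $\Theta(qk^2)$. With this genus, the optimal number of vortices is $\Theta(k^2\log k)$ for one colour, $\Theta(k^3)$ for two colours, and $\Theta(qk^4)$ for three or more.

## 1 Introduction

The difficulty of a problem with terminals often depends on how the terminals sit in the graph. *Bidimensionality* [TW23] measures this. For a vertex set $R$, it is the largest $k$ such that some model of the $(k\times k)$-grid meets $R$ in every branch set.

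A *$q$-colourful graph* is a graph $G$ with sets $R_1,\dots,R_q\subseteq V(G)$, where the vertices of $R_i$ have *colour* $i$. A *rainbow $k$-grid* is a model of the $(k\times k)$-grid in which every branch set contains every colour. Protopapas, Thilikos, and Wiederrecht [PTW25] proved a structure theorem for graphs without a rainbow $k$-grid, with bounds $2^{k^{O(1)}2^{2^{O(q)}}}$. Gorsky, Protopapas, and Wiederrecht [GPW26] made the bounds polynomial for $q=1$. They identified the homogenisation of transactions as the obstacle to treating more colours.

**Our main contribution.** We obtain polynomial bounds for all $q$, together with the optimal genus and number of vortices. The proof does not homogenise transactions.

### 1.1 Our results

A *near embedding* of $G$ consists of an *apex set* $A$ and a decomposition $G-A=G_0\cup G_1\cup\dots\cup G_\ell$ as follows.

- The graph $G_0$ is embedded in a surface.
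- The *vortices* $G_1,\dots,G_\ell$ are pairwise disjoint.
- There are disjoint closed discs $\Delta_1,\dots,\Delta_\ell$ such that $\Delta_j$ meets $G_0$ exactly in $V(G_0\cap G_j)$, and these vertices lie on its boundary.
- Each $G_j$ has a path-decomposition with one bag for each of these vertices, containing that vertex, in their order around $\Delta_j$.

The *width* is the largest width of these path-decompositions. The *interior* of $G_j$ is $V(G_j)\setminus V(G_0)$.

The *torso* at a node $t$ of a tree-decomposition $(T,\beta)$ is $G[\beta(t)]$ with its adhesion sets made into cliques. A near embedding of this torso *confines* colour $i$ if:

- **(C1)** every vertex of $\beta(t)\cap R_i$ is an apex or lies in the interior of a vortex, and
- **(C2)** whenever the branch of $T$ at a neighbour $d$ of $t$ contains a vertex of $R_i\setminus\beta(t)$, the vertices of $\beta(t)\cap\beta(d)$ that are not apices lie in one bag of a vortex.

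Throughout, $q\ge1$, $k\ge2$, $n:=qk^2$, and all implicit constants are absolute. Put
$$\nu(1,k)=k^2\log k,\qquad \nu(2,k)=k^3,\qquad \nu(q,k)=qk^4\quad(q\ge3).$$

**Theorem 1.1.** Every $q$-colourful graph $G$ contains a rainbow $k$-grid, or has a tree-decomposition $(T,\beta)$ of adhesion $O(n^{5100})$ in which every node $t$ satisfies one of the following.

1. The node $t$ is a leaf with neighbour $d$, and $\beta(t)\setminus\beta(d)$ misses some colour.
2. The torso at $t$ has a near embedding that confines some colour, with Euler genus $O(qk^2)$, with $O(\nu(q,k))$ vortices, and with width and number of apices $O(n^{5100})$.

One of the two outcomes can be found in time $2^{\mathrm{poly}(qk)}|V(G)|^{O(1)}$.

For $q=1$, (C1) is the condition in [GPW26, Theorem 1.1]. The bounds compare with those of [GPW26, Theorem 6.4] as follows.

| | [GPW26] | Theorem 1.1, $q=1$ |
|---|---|---|
| Euler genus | $O(k^4)$ | $O(k^2)$ |
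| vortices | $O(k^4)$ | $O(k^2\log k)$ |
| adhesion | $O(k^{226713760})$ | $O(k^{10200})$ |

**Theorem 1.2.** There are $c>0$ and $k_0$ such that, for all $q\ge1$, $k\ge k_0$ and $f$, there are $q$-colourful graphs $G^1,G^2$ without a rainbow $k$-grid and with the following property. Consider any tree-decomposition as in Theorem 1.1, but with all its bounds replaced by $f$.

- For $G^1$, one of its near embeddings has Euler genus at least $cqk^2$.
- For $G^2$, the Euler genus and the number of vortices of one of its near embeddings sum to at least $c\,\nu(q,k)$.

The sum is natural, since a handle can merge two vortices. As $qk^2=o(\nu(q,k))$ for $k\to\infty$, both topological bounds of Theorem 1.1 are optimal. We do not determine the optimal adhesion, width, or number of apices. With all vertices coloured, those bounds give a bound for the Grid Theorem, whose optimal form is open.

### 1.2 Related work

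**Colours and walls.** Many colours are treated with non-polynomial bounds in [PTW25, PPTW25], and with polynomial bounds inside a flat wall in [GSW26]. Our one deep ingredient is the Local Structure Theorem of Gorsky, Seweryn, and Wiederrecht [GSW25], which we use as a black box.

**Sources of our techniques.** Growing discs in a surface and turning them into vortices goes back to Robertson and Seymour [RS XI]; see also [DKMW12]. Lemma 3.2 adapts contraction arguments from [RS XIII, MSW17] and a rerouting argument from [CHR03]. Lemma 3.1(a) is a relative of [GPW26, Lemma 3.4]. Rooted complete bipartite minors are used to bound genus in [FKSSY25].

**Inherited colours.** In [PTW25] and [GPW26, Theorem 6.4], the adhesion sets in (C2) are required to avoid the vortex boundaries too. With one bag per boundary vertex this is impossible in general, which is why we use (C2).

To see this, take many concentric cycles and colour the outermost one. Join each vertex of the other cycles to its own $\Delta$ consecutive vertices on the next cycle outwards. This graph has small bidimensionality and large treewidth. If the adhesion is below $\Delta$, every non-empty branch contains a coloured vertex. So a vertex that neither has nor inherits the colour has all its neighbours in its bag, and such vertices form at most a $1/\Delta$ fraction of the bag. If $\Delta$ is much larger than the width and the number of apices, the stronger condition forces every bag to be small.

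### 1.3 Overview of our proof

**Step 1: Routing.** We show how handles, crosscaps, crosses, and coloured vertices attached to a long grid yield a rainbow grid. The function $\nu$ counts the crosses needed.

**Step 2: Genus and vortices.** We apply the Local Structure Theorem once. By Step 1, its surface wall has few handles, crosscaps, and vortices.

**Step 3: Confining a colour.** We surround each coloured vertex of the surface by a fixed number of concentric cycles and pack these *islands* greedily. If every colour receives $k^2$ islands, Step 1 applies. Otherwise some colour is cut off by polynomially many balls of polynomial radius. These balls may overlap. A homological argument turns them all into vortices at once, so no loss is compounded over the colours.

**Step 4: Local to global.** This is the standard recursion.

## 2 Preliminaries

We use the notation of [GPW26, Section 2] and recall what we need.

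**Meshes and tangles.** We call the horizontal and vertical paths of a mesh its *rows* and *columns*. The tangle $\mathcal T_M$ of an $m$-mesh $M$ consists of the separations $(V_1,V_2)$ of order less than $m$ for which $V_2\setminus V_1$ contains a row. Then $V_2\setminus V_1$ contains every row and column avoiding $V_1\cap V_2$. We call $V_1$ the *small side*.

**Embeddings.** A connected graph $K$ drawn in a surface has boundary walks. Capping them with discs gives the *own surface* of $K$. Its Euler genus $\operatorname{eg}(K)$ does not increase when we pass to a connected subgraph.

**Renditions.** A *$\Sigma$-rendition* writes a graph as an edge-disjoint union of subgraphs $\sigma(c)$, indexed by discs $c$ in $\Sigma$ called *cells*. Each cell has a finite set $N(c)\subseteq V(\sigma(c))$ of *nodes* on its boundary. Distinct cells, and their subgraphs, meet only in common nodes. A cell with more than three nodes is a *vortex*. A mesh is *grounded* if it uses no vortex edge and none of its cycles lies in one cell. It is *flat* if, in addition, its cells lie in a vortex-free disc.

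A *society* is a graph with a cyclic order on some of its vertices. A *cross* is a pair of disjoint paths with interleaved ends in this order. A *linear decomposition* is a path-decomposition with one bag for each ordered vertex, as in Section 1.1.

**Surface walls.** An *extended $\kappa$-surface wall* has a cylindrical base wall with $\kappa$ cycles. The base is divided into segments, each with $4\kappa$ columns ending on the top cycle. In a *handle* or *crosscap segment*, these ends are joined by disjoint paths in the handle or crosscap pattern of Section 3.1. In a *vortex segment*, the columns continue as *rails* through a further cylindrical wall with $\kappa$ cycles, its *nest*.

**Proposition 2.1** ([GSW25, Theorem 15.4]). For $t\ge5$, $\kappa\ge4$ and $w\ge3$ there are $a,d\in O((t+\kappa)^{112})$, independent of $w$, and $m\in O((t+\kappa)^{115}+t^3w)$ with the following property. For every $m$-mesh $M$ in a graph $G$, either $\mathcal T_M$ controls a $K_t$-model, or there are a set $A$ of at most $a$ vertices and a $\Sigma$-rendition of $G-A$ such that:

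1. every vortex has a linear decomposition of adhesion at most $d$;
2. some submesh $M'$ of $M$ of order at least $w$ is grounded and flat;
3. there is a grounded extended $\kappa$-surface wall whose tangle is contained in $\mathcal T_M$; if it has $h$ handle, $c$ crosscap, and $b$ vortex segments, then $\Sigma$ has Euler genus $2h+c$ and there are $b$ vortices;
4. the outer cycles of the nests bound disjoint discs away from the base wall; each disc contains its nest and one vortex, and its society has a cross.

The outcome can be found in polynomial time.

**Proposition 2.2** ([KTW20, Lemma 4.5] with $r=2$). Let a society have a rendition in a disc with one vortex, a nest $C_1,\dots,C_s$ around it with $s\ge11$, and 14 rails orthogonal to the nest. If the society has a cross, then it has one that coincides outside $C_{11}$ with four of these rails.

**Proposition 2.3** ([PTW25]; see [GPW26, Proposition 2.1]). Let a tangle $\mathcal T$ control a $K_{3t}$-model, and let $Z$ be a vertex set. Either $Z$ lies on the small side of a separation in $\mathcal T$ of order less than $t$, or some $K_t$-model meets $Z$ in every branch set.

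**Proposition 2.4** ([RS X]). For a tangle $\mathcal T$, let the rank of $Z$ be the least order of a separation in $\mathcal T$ with $Z$ on its small side, or the order of $\mathcal T$ if there is none. This is the rank function of a matroid.

**Proposition 2.5** ([RS IX]). If no two disjoint segments of a society are joined by more than $d$ disjoint paths, then it has a linear decomposition of adhesion at most $d$.

**Proposition 2.6** (see [GPW26, Lemma 4.11] and its proof). Let $C_1,\dots,C_s$ be disjoint nested cycles in a plane graph, with $C_1$ innermost, and suppose there are $p$ disjoint $C_1$–$C_s$ paths. Then $C_2,\dots,C_s$ and the paths can be chosen anew, within the disc bounded by $C_s$, so that each path meets each cycle in a subpath.

**Proposition 2.7** ([SSSV04]). Over all cyclic orders of the vertices of the $(k\times k)$-grid, the least number of pairs of edges with interleaved ends is $\Theta(k^2\log k)$ as $k\to\infty$.

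## 3 Routing a rainbow grid

### 3.1 Strips and lanes

Put $\lambda=10n$ and $w_0=c_0n^2$, where $c_0$ is a large constant. A *strip* is a grid with $\lambda+2$ rows, the first and last of which are its *sides*. A *gadget* consists of vertices on one side, listed below from left to right. Each vertex is joined by an extra edge to its primed namesake.

- A *handle* is $a_1,\dots,a_\lambda,\ b_1,\dots,b_\lambda,\ a'_\lambda,\dots,a'_1,\ b'_\lambda,\dots,b'_1$.
- A *crosscap* is $a_1,\dots,a_\lambda,\ a'_1,\dots,a'_\lambda$.
- A *crossing* is $a_1,\dots,a_\lambda,\ u,v,u',v',\ a'_\lambda,\dots,a'_1$.
- An *$i$-arch* is $a_1,\dots,a_\lambda,\ u,\ a'_\lambda,\dots,a'_1$, where $u$ has colour $i$.

A *zone* is an interval of columns that begins and ends with a *buffer* of $w_0$ columns and has gadgets between the buffers. A *jump zone* has four handles or four crosscaps in succession on the top side. A *swap zone* has a crossing, and an *$i$-zone* has an $i$-arch. Zones are pairwise disjoint. An *entry* is a side vertex outside all zones, with one of its colours designated.

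**Lemma 3.1.** There is a constant $c_1$ such that a strip with its gadgets contains a rainbow $k$-grid whenever it has

- (a) $k^2$ $i$-zones for every colour $i$, or
- (b) $2k^2$ entries of every colour, and either $n$ jump zones or $c_1\nu(q,k)$ swap zones.

*Proof.* We sweep the strip from left to right with at most $\lambda$ *lanes*. These are disjoint paths running along the inner rows, listed from top to bottom.

A $(\lambda\times2\lambda)$-grid links any set of rows to any other set of the same size, preserving their order. Hence $O(\lambda)$ columns suffice for each of these basic moves:

- *start* a lane anywhere in the list;
- *end* a lane;
- *join* two consecutive lanes by a vertical path.

A join either unites two parts of a branch set or supplies an edge of the model. We make $O(n)$ basic moves in total, so any one buffer has room for all of them.

At a gadget on the top side, an initial block of lanes can turn upwards, follow extra edges, and descend into the vacated rows, filling the lowest first. The other lanes pass underneath. The bottom side is symmetric. In this way:

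- an $i$-arch gives colour $i$ to any chosen lane, while the lanes above it pass over $u$;
- a crossing exchanges any two consecutive lanes;
- a handle exchanges any initial block with any block directly following it;
- a crosscap reverses any initial block.

One handle or two crosscaps bring any lane to the top, or the top lane to any position, without permuting the others. So a jump zone moves any lane to any position.

*The frame.* Order the vertices of the $(k\times k)$-grid along the path that snakes through its rows. In this order, the edges between rows $j$ and $j+1$ are nested. A *frame* consists of $k^2$ consecutive lanes, one for each vertex, in this order.

To *open* it, start and join lanes in pairs, outermost first, to supply the edges between rows $j$ and $j+1$ for odd $j$. Then start any remaining lanes and join all consecutive ones. To *close* it, join and end lanes in pairs, innermost first, for even $j$.

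For (a), open a frame in the first buffer and close it in the last. Each zone in between gives its colour to a lane that still lacks it.

*Collecting the entries.* For (b), we first represent every entry by a *working lane* that is present in the first buffer. An entry to the left of that buffer simply starts a new outermost lane.

Let $e_1,\dots,e_j$ be the other entries on the top side, from left to right. In the first buffer, start $2j$ lanes above all others, labelled $e_1,\dots,e_j,e_j,\dots,e_1$, and join equal labels as they are started. The lower $j$ are working lanes. The upper $j$ wait, and each is topmost when the sweep reaches its entry. There it is joined to the entry and ends. Treat the bottom side in the same way.

We now have $2k^2$ working lanes of each colour, in some order. Surplus lanes may be ended.

*Jump zones, or swap zones with $q\ge3$.* Keep $k^2$ working lanes of each colour and open a frame directly above them. Repeatedly move the topmost working lane next to a frame lane lacking its colour, join the two, and end the working lane. Each round takes one jump or at most $k^2$ swaps. Finally close the frame. This uses $n$ jumps or at most $qk^4$ swaps.

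*Swap zones with $q=2$.* Consider the shortest initial block containing $k^2$ working lanes of one colour. At least $k^2$ lanes of the other colour lie below it. Keep these two groups.

Let the upper group represent the grid vertices row by row. Horizontal edges are joins. For a vertical edge, branch a new lane off one end, move it across $k-1$ lanes, join it to the other end, and end it. This takes at most $k^3$ swaps in total. Finally, join and end the two groups in nested pairs.

*Swap zones with $q=1$.* Let $k^2$ working lanes represent the vertices in an order given by Proposition 2.7. Split each into consecutive lanes, one for each incident edge. The two lanes of an edge form a pair, and $O(k^2\log k)$ pairs of pairs interleave.

Choose a pair with no complete pair between its lanes. Every lane between them belongs to a pair interleaved with it. Move one of its lanes across these, join the two, and end both. Repeating this uses $O(k^2\log k)$ swaps. ∎

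### 3.2 Attaching terminals to a strip

In a grid model, a *row* or *column* means the union of the corresponding branch sets.

**Lemma 3.2.** Let $H$ be a grid with at least $(L+1)(\lambda+2)$ rows and more than $2L$ columns, together with a matching on its top row. Let $G$ contain a model of $H$ and a set $Z$ of $L$ vertices such that

> $(*)$ no separation $(A,B)$ of order less than $L$ has $Z\subseteq A$ and a row in $B\setminus A$.

Then $G$ contains a model of a strip with the same columns as $H$, at most $2L$ of which are *spoilt*, such that:

- the vertices of $Z$ lie in the branch sets of distinct side vertices in spoilt columns;
- every matching edge between unspoilt columns is present on the top side.

*Proof.* Take the branch sets to be trees, and fix one edge of $G$ for each edge of $H$. As long as $(*)$ is preserved, contract tree edges and delete edges that the model does not use. No two vertices of $Z$ are identified, since $(Z,V(G))$ would then violate $(*)$. We work in the resulting graph.

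Call $(A,B)$ *good* if $Z\subseteq A$ and $B\setminus A$ contains a row. Call it *tight* if it also has order $L$. For a good separation of order at most $L$, every row and column avoiding $A\cap B$ lies in $B\setminus A$.

If $(A,B)$ and $(A',B')$ are tight, then some row avoids both separators. So $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ are good. By $(*)$ and submodularity, both are tight. Since $(Z,V(G))$ is tight, there is a tight separation $(A,B)$ whose first side contains the first side of every tight separation.

Every remaining tree edge has both ends in $A$. Indeed, a separation violating $(*)$ after its contraction expands to a tight separation with both ends in the separator.

Every remaining unused edge also has both ends in $A$. Here, take a separation violating $(*)$ after its deletion and add one end of the edge to the separator.

So every branch set meeting $B\setminus A$ is a single vertex, incident only with edges of $H$. At most $L$ rows and $L$ columns meet $A$. Let the strip consist of $\lambda+2$ consecutive rows avoiding $A$.

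A set of fewer than $L$ vertices separating $Z$ from the strip would miss a column and a row, contradicting $(*)$. Thus there are $L$ disjoint paths from $Z$ to the strip. They end on its sides, because its inner vertices have no neighbours elsewhere.

For each column avoiding $A$, let $Q_j$ be its subpath from the top row of $H$ to the strip. Choose the $L$ paths with as few edges outside $\bigcup Q_j$ as possible. If they meet $Q_j$, then one of them ends at its lower end. Otherwise we could reroute along $Q_j$ from the lowest intersection, saving an edge.

Declare a column spoilt if it meets $A$ or contains the end of a path. Contract the $L$ paths and the unspoilt $Q_j$ into the strip. ∎

## 4 Bounding the genus and the number of vortices

Fix $\kappa\in O(n^2)$ with $\kappa\ge w_0+(2n+1)(\lambda+2)$.

**Lemma 4.1.** Apply Proposition 2.1 with $t=3n$ and this $\kappa$. Suppose that $G$ has no rainbow $k$-grid and that every $R_i$ has rank at least $2n$ in $\mathcal T_M$. Then the second outcome holds, with Euler genus $O(n)$ and $O(\nu(q,k))$ vortices.

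*Proof.* By Proposition 2.4, we can greedily choose an independent set $Z$ of size $2n$, consisting of $2k^2$ vertices chosen from each $R_i$.

Suppose $\mathcal T_M$ controls a $K_{3n}$-model. Apply Proposition 2.3 to a subset of $Z$ with $k^2$ vertices for each colour. We obtain a $K_n$-model with one of these vertices in each branch set. Uniting its branch sets in groups of $q$ gives a rainbow $k$-grid. So the second outcome holds.

The base wall gives a grid model with $\kappa$ rows. Each handle or crosscap segment supplies the corresponding gadget on its top row.

Each vortex segment supplies a crossing, as follows. Apply Proposition 2.2 to its 14 middle rails. Then, for $j\le\lambda$, connect the $j$th rail from the left to the $j$th rail from the right. Use the $j$th outermost cycle of the nest, along the arc that avoids the middle rails.

Any segment can serve as a buffer. So six handle segments or six crosscap segments give a jump zone, and three vortex segments give a swap zone. Work only with the most useful of these three types, so that the zones are disjoint.

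Independence of $Z$ implies $(*)$ with $L=2n$. Apply Lemma 3.2 and discard the at most $4n$ zones containing a spoilt column. The vertices of $Z$ become entries. Lemma 3.1(b) now gives $h,c<30n$ and $b=O(\nu(q,k))$. ∎

## 5 A local structure theorem for rainbow grids

For $U\subseteq V(G)$, the *torso of $U$* is $G[U]$ with $N(C)$ made into a clique for every component $C$ of $G-U$.

**Theorem 5.1.** There is $m\in O(n^{241})$ with the following property. Let $M$ be an $m$-mesh in a $q$-colourful graph $G$ without a rainbow $k$-grid. Either some $R_i$ lies on the small side of a separation in $\mathcal T_M$ of order less than $2n$, or there are a set $U$ and a colour $i$ such that:

1. every component $C$ of $G-U$ has $O(n^{238})$ neighbours, and $(C\cup N(C),V(G)\setminus C)\in\mathcal T_M$;
2. the torso of $U$ has a near embedding with $O(n^{238})$ apices, width $O(n^{236})$, Euler genus $O(n)$, and $O(\nu(q,k))$ vortices;
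3. every vertex of $U\cap R_i$ is an apex or interior to a vortex; and if a component $C$ of $G-U$ meets $R_i$, then the vertices of $N(C)$ that are not apices lie in one vortex bag.

The proof occupies this section. Assume that the first outcome fails. Apply Lemma 4.1 with $w$ a sufficiently large constant multiple of $n^{238}$, which requires $m\in O(n^{241})$. We obtain $A$, $M'$, and a rendition of Euler genus $g=O(n)$ with $b=O(\nu(q,k))=O(n^2)$ vortices. Here $|A|,d\in O(n^{224})$, and we may assume $d\ge3$. Put
$$p=2w_0+4\lambda^2+1,\qquad L=2n^2p=O(n^4),\qquad s=L+\lambda+2.$$

### 5.1 The skeleton

A *bridge* of a non-vortex cell $c$ is either an edge of $\sigma(c)$ between nodes, or a component of $\sigma(c)-N(c)$ together with its edges to $N(c)$. Set aside the bridges without attachments, which are components of $G-A$. If no bridge attaches to all of $N(c)$, split $c$ into smaller cells by grouping its bridges according to their attachments. Now every non-vortex cell has a bridge attached to all its nodes.

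Let $\Gamma$ be the bipartite incidence graph of nodes and cells, drawn in $\Sigma$. Call its vortex vertices *hubs*.

The graph $\Gamma$ without its hubs is a minor of a subdivision of $G-A$. To see this, represent each cell by one bridge attached to all its nodes, and contract every other bridge into an attachment. Let the vertices of $\Gamma$ inherit colours from this model. Subdivision vertices have no colour, so:

- **(S1)** $\Gamma$ without its hubs has no rainbow $k$-grid;
- **(S2)** if a non-vortex cell $c$ and all its nodes lack colour $i$ in $\Gamma$, then so does $\sigma(c)$.

Take a subcubic wall in $M'$ whose rows lie in distinct rows of $M'$. In any cell it uses, its edges form a path or a subdivided claw whose leaves are nodes. Replace these by the corresponding edges of $\Gamma$. If a path passes through the third node and that node is a branch vertex, the branch vertex moves to the cell.

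This gives a wall $W_0\subseteq\Gamma$ of order $\Omega(w)$, drawn in a disc. The nodes on each of its rows lie on the corresponding row of $M'$.

Keep only the component of $\Gamma$ containing $W_0$. What we discard corresponds to a union of components of $G-A$. Replace $\Sigma$ by the own surface of $\Gamma$, which has Euler genus at most $g$.

*Distance* in an embedded graph will mean the least number of steps between two vertices, where a step joins two vertices on a common face. We shall only use balls of radius $O(n^5)$.

Each face of $\Gamma$ meets $W_0$ within one brick or within the perimeter. Obtain $W$ from $W_0$ by removing $O(n^5)$ outer layers, more than the largest radius we use. Then a ball of radius $r$ around a vertex meets only $O(r+1)$ rows and columns of $W$.

If $X$ avoids a row and a column of $W$, let $K(X)$ be the component of $\Gamma-X$ containing all rows and columns that avoid $X$. Every set we delete consists of $O(n^5)$ balls and of vertices that these balls cut off. So all but $O(n^{10})$ rows and columns always survive.

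For a set $Z$ containing the hubs, let $X(Z,r)$ consist of the vertices within distance $r$ of $Z$, together with all cells adjacent to them. Put $K(Z,r)=K(X(Z,r))$. Every cell in $K(Z,r)$ has all its nodes there.

### 5.2 Islands

Fix $\Gamma'=K(Z,r)$, drawn in its own surface $\Sigma'$. For $S\subseteq V(\Gamma')$, write $K'(S)$ for the component of $\Gamma'-S$ containing the surviving rows and columns.

Consider a face of $\Gamma'$ that is not a face of $\Gamma$. Each of its vertices shares a face of $\Gamma$ with a vertex of $X(Z,r)$. Consequently:

- **(D)** a vertex within distance $j$ of $S$ in $\Gamma'$ is within distance $r+2+j$ of $Z\cup S$ in $\Gamma$.

For $x\in V(\Gamma')$, choose a maximal connected set $Y_x\ni x$ with these two properties:

- $\Gamma'-Y_x$ is connected and contains a row and a column of $W$;
- the set $S_x$ of vertices in $Y_x$ with a neighbour in $\Gamma'-Y_x$ has size at most $L$.

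Such a set exists, because the complement of $K'(\{x\})$ qualifies.

Put $K_0=\Gamma'-Y_x=K'(S_x)$. Given $K_j$, let $F_j$ be the component of $\Sigma'\setminus K_j$ containing $Y_x$. Obtain $K_{j+1}$ by deleting the vertices on the frontier of $F_j$ and keeping the component that contains the surviving rows and columns.

Each vertex on the frontier of $F_j$ shares a face of $\Gamma'$ with an edge leaving $K_j$. The other end of that edge lies in $S_x$ or on an earlier frontier. By induction, the frontier of $F_j$ is within distance $j+1$ of $S_x$.

Call $x$ *bad* if $\operatorname{eg}(K_s)<\operatorname{eg}(\Gamma')$. Start with $Z$ equal to the set of hubs and $r=0$. While there is a bad vertex $x$, replace $(Z,r)$ by $(Z\cup S_x,\ r+s+2)$. By (D), the new graph is contained in $K_s$, so its genus is smaller. After at most $g$ rounds no vertex is bad. **We fix this final choice of $Z$, $r$, and $\Gamma'$.**

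For every $x$, the faces $F_0,\dots,F_s$ are now open discs. For $j<s$, the closure of $F_j$ lies in $F_{j+1}$, so its frontier contains a cycle $C_{j+1}$ enclosing $F_j$ within $F_s$. The cycles $C_1,\dots,C_s$ are disjoint and nested around $Y_x$. The closed disc $D_x\subseteq F_s$ bounded by $C_s$ is the *island* of $x$.

The disc $F_0$ has a single boundary walk, and consecutive edges leaving $K_0$ along it share a face. Hence any two vertices of $S_x$ are within distance $L$ in $\Gamma'$.

**Lemma 5.2.** If $|S|<L$, then $K'(S)$ meets the cycle $C_1$ of every island.

*Proof.* Suppose not. Since $K'(S)$ contains a row outside $D_x$, it avoids the disc bounded by $C_1$. The vertices in that closed disc induce a connected graph. So they lie in one component $Y'$ of $\Gamma'-K'(S)$, and $Y'\supsetneq Y_x$.

The graph $\Gamma'-Y'$ is connected and contains $K'(S)$. Every vertex of $Y'$ with a neighbour outside $Y'$ belongs to $S$. This contradicts the maximality of $Y_x$. ∎

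**Lemma 5.3.** There are no $n$ pairwise disjoint islands $D_x$ that can be assigned to the colours, $k^2$ to each, so that each $x$ has its assigned colour.

*Proof.* Suppose there are. By Lemma 5.2 and Menger's theorem, each island has $2np$ disjoint $C_1$–$C_s$ paths. By Proposition 2.6, we may assume that each meets each cycle in a subpath.

Call the disc bounded by $C_{\lambda+2}$ the *core*. The last vertex of a path on $C_{\lambda+2}$ is its *port*, and the part from the port to $C_s$ is its *tail*. There are $L$ ports in total. Obtain $\Gamma''$ from $\Gamma'$ by deleting everything in the cores except the ports.

The rows and columns of $W$ that lie in $\Gamma'$ and avoid these islands give a large grid model in $\Gamma''$. We check $(*)$ for the set of ports.

Let $|S|<L$, and consider a row of the model that avoids $S$. Some tail avoids $S$. In every island, so does one of the $L$ cycles outside the core. By Lemma 5.2, these cycles all lie in $K'(S)$, as does the row. Thus $\Gamma'-S$ has a path to the row from the cycle that meets our tail. Detouring along the chosen cycles makes this path avoid all cores. This proves $(*)$.

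Lemma 3.2 now gives a strip with the ports on its sides. For each island, keep $np$ ports that lie on the same side. Take the shortest initial interval of columns containing $p$ kept ports of one island, assign it to that island, and repeat with the remaining islands and columns. Every other island loses at most $p$ ports in each round. So all islands receive disjoint intervals.

In each interval, discard the first and last $w_0$ of the $p$ ports to leave room for buffers. By the Erdős–Szekeres theorem, $2\lambda+1$ of the remaining $4\lambda^2+1$ occur along the strip in their order around the core, or in its reverse.

For $j\le\lambda$, connect the $j$th and $(2\lambda+2-j)$th of them inside the core. Follow their paths inwards to $C_{\lambda+2-j}$, and use the arc that avoids the middle path. Connect the middle port along its path to $C_1$, and then to $x$.

This is an arch of the assigned colour. Lemma 3.1(a) now contradicts (S1). ∎

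### 5.3 Cutting off one colour

Order the vertices of $\Gamma'$ so that $x$ precedes $y$ whenever $D_y\subsetneq D_x$. In this order, *accept* $x$ if both of the following hold:

- $D_x$ is disjoint from all previously accepted islands;
- $x$ has a colour to which fewer than $k^2$ islands are assigned.

In that case, assign $D_x$ to such a colour. By Lemma 5.3, some colour $i$ ends with fewer than $k^2$ islands. Put
$$Z^*=Z\cup\bigcup_{y\text{ accepted}}S_y,\qquad r^*=r+2s+L+2,\qquad K=K(Z^*,r^*).$$
Both $|Z^*|$ and $r^*$ are $O(n^5)$.

**Lemma 5.4.** No vertex of $K$ has colour $i$.

*Proof.* Let $x\in V(\Gamma')$ have colour $i$. Then $D_x$ meets an accepted island $D_y$ that is not a proper subset of $D_x$, where possibly $y=x$. Some row of $W$ avoids both discs, so they do not cover $\Sigma'$. Hence either $D_x\subseteq D_y$ or their boundaries meet.

In the first case, the boundary of $D_y$ lies in $X(Z^*,r^*)$ by (D), so $K$ avoids $D_y$. In the second case, all of $S_x$ is within distance $2s+L$ of $S_y$ in $\Gamma'$. By (D), $K$ avoids $S_x$, and therefore avoids $Y_x$. ∎

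### 5.4 Building the vortices

A *leg* is an edge of $\Gamma$ with exactly one end in $K$. That end is a node. A boundary walk of $K$ is *open* if it carries legs, and it then orders them cyclically.

Every component of $\Sigma\setminus K$ containing a leg contains a vertex of $Z^*$. The set $Z^*$ is covered by the hubs and at most $g+n$ connected sets $Y_x$, all disjoint from $K$. By Euler's formula, a component with $j$ boundary walks contributes at least $2j-2$ to $g-\operatorname{eg}(K)$. Therefore
$$\operatorname{eg}(K)+\#\{\text{open walks}\}\le\varphi:=b+2g+n.\tag{1}$$

Let $G^*$ be the union of the graphs $\sigma(c)$ over cells $c\notin K$, where each node $v$ of $K$ is replaced by a separate copy in each such $\sigma(c)$. Identify this copy with the leg $vc$.

**Lemma 5.5.** There is $\tau=O(n^{10}d)$ such that every interval $I$ of legs on a boundary walk can be separated in $G^*$ from all other legs by at most $\tau$ vertices.

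*Proof.* We use chains modulo 2 in the radial graph of $\Gamma$. Its vertices are the vertices and faces of $\Gamma$, its edges are the corners of $\Gamma$, and its faces correspond to the edges of $\Gamma$. For $E\subseteq E(\Gamma)$, the boundary $\partial E$ is the set of corners lying between an edge in $E$ and an edge outside $E$.

The outer end of a leg lies in $X(Z^*,r^*)$. So for each face $F$ incident with a leg, we can fix a radial path $P_F$ from $F$ to $Z^*$ that avoids $V(K)$ and has length at most $2r^*+3$.

Let $e$ be a leg with incident faces $F,F'$, and let $\alpha_e$ consist of the two corners beside $e$ at its end in $K$. Then
$$z_e=\alpha_e+P_F+P_{F'}$$
is a cycle relative to $Z^*$. The space $H_1(\Sigma,Z^*;\mathbb F_2)$ has dimension at most $h:=g+|Z^*|$. Hence there is a set $J$ of at most $h$ legs such that $\sum_{e\in I}z_e$ and $\sum_{e\in J}z_e$ are homologous. That is,
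$$\sum_{e\in I\triangle J}z_e=\partial E\qquad\text{for some }E\subseteq E(\Gamma).$$

At vertices of $K$, the chains $\partial E$ and $\partial(I\triangle J)$ agree. Since $K$ is connected, $E\triangle I\triangle J$ contains either all or none of the edges incident with $K$. Complementing $E$ if necessary, we may assume that the legs in $E$ are exactly those of $I\triangle J$.

Consecutive legs share a face, so all but at most two paths $P_F$ cancel in the sum over $I$. Thus $\partial E$ has at most $(2h+2)(2r^*+3)=O(n^{10})$ corners at vertices outside $K$.

Delete $J$ from $G^*$. For each of these corners, also delete:

- the node itself, if the corner is at a node;
- the at most three nodes of the cell, if it is at a non-vortex cell;
- the intersection of the bags of its two nodes, if it is at a hub.

Label each edge of $\Gamma$ by whether it belongs to $E$. A surviving node outside $K$ sees only one label. A non-vortex cell either sees only one label or has been cut off. In a vortex, give each bag the label of the edge from the hub to its node. Every surviving vertex of the vortex then lies in bags of only one label.

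So no surviving path joins legs with different labels. The surviving legs in $E$ are exactly those of $I\setminus J$. ∎

A node may carry legs in several corners of $K$, whereas it may occur only once on the vortex boundaries. We repair this next.

Call a corner of $K$ *loaded* if it holds a leg. While an unmarked node $v$ has two loaded corners, split $v$ along a curve through these corners, and proceed as follows.

**(a) The graph stays connected.** Keep the split and mark both copies of $v$. By Euler's formula, one of three things happens:

- two open walks merge and the genus is unchanged;
- one walk remains one and the genus drops by one;
- one walk becomes two and the genus drops by two.

In each case the left side of (1) decreases.

**(b) The graph falls into two parts.** Undo the split and remove one part, retaining $v$. We keep the part containing the mesh formed by the rows and columns of $W$ that lie in the original $K$ and avoid all marked vertices. This is well defined because that mesh is 2-connected. The two corners become one, and all legs of the removed part are reassigned to it. The left side of (1) does not increase.

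The process terminates, with at most $\varphi$ steps of type (a). Let $K^\dagger$ be the resulting graph, and let $A_1$ be the set of marked nodes. Then $|A_1|\le\varphi$, $\operatorname{eg}(K^\dagger)\le g$, and $K^\dagger$ has at most $\varphi$ open walks.

For its $j$th open walk, let $\Omega_j$ be the cyclic sequence of unmarked nodes with a loaded corner on that walk. No node occurs twice in these sequences. Put
$$G^{\rm out}=\Big(\bigcup_{c\notin K^\dagger}\sigma(c)\Big)-A_1 .$$

**Lemma 5.6.** Every interval of an $\Omega_j$ can be separated in $G^{\rm out}$ from all other vertices of $\bigcup_l\Omega_l$ by at most $6\varphi\tau$ vertices.

*Proof.* Cut each original cyclic order of legs once. Cut again at the two places used in each step of type (a). This gives at most $3\varphi$ intervals.

Throughout the process, each of these intervals runs in order through consecutive corners of one walk, possibly staying in a single corner. So the legs in any sequence of consecutive corners of $K^\dagger$ form a union of at most $6\varphi$ intervals of the original orders. By Lemma 5.5, they can be separated from all other legs in $G^*$ by $6\varphi\tau$ vertices.

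Label each vertex of $\bigcup_l\Omega_l$ by its loaded corner. Label each removed unmarked node by the corner into which it was finally absorbed. Every leg at an unmarked node is assigned to that node's label, and the unmarked nodes of a removed cell all have the same label.

Hence, along a path in $G^{\rm out}$, the label can change only across a subpath that lifts to a path between legs in $G^*$. The image in $G$ of the separator above therefore suffices. ∎

*Proof of Theorem 5.1.* Apply Lemma 5.6 to each whole $\Omega_j$, and let $A_2$ be the union of the separators. The new apex set is $A^*=A\cup A_1\cup A_2$. It has size at most $|A|+\varphi+6\varphi^2\tau=O(n^{238})$.

Let $G_j$ be the union of the components of $G^{\rm out}-A_2$ that meet $\Omega_j$. These graphs are pairwise disjoint. By Lemma 5.6 and Proposition 2.5, each society $(G_j,\Omega_j\setminus A_2)$ has a linear decomposition of adhesion at most $6\varphi\tau=O(n^{236})$.

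Let $U$ consist of $A^*$, the nodes of $K^\dagger$, and the adhesion sets of these decompositions. Restricted to $U$, each bag consists of its own node and two adhesion sets.

For a component $C$ of $G-U$, one of the following holds:

- $C$ lies in a cell $c$ of $K^\dagger$, and $N(C)\subseteq A^*\cup N(c)$;
- $C$ lies in one bag, and its neighbours lie in $A^*$ and that restricted bag;
- $N(C)\subseteq A^*$.

In the own surface of $K^\dagger$, replace each cell by the required edges between its nodes, and delete the apices. Place a vortex disc in each open face, touching the loaded corners of $\Omega_j\setminus A_2$. Together with the restricted decompositions, this is a near embedding of the torso of $U$ with at most $\varphi=O(\nu(q,k))$ vortices. This proves (2).

By Lemma 5.4 and (S2), colour $i$ occurs in no node or cell of $K^\dagger$. This proves (3).

Finally, $U$ meets $\Omega(w)-O(n^{10})$ rows of $M'$. By the choice of $w$, this exceeds $|N(C)|$. So one of these rows avoids $N(C)$, and since it meets $U$, it also avoids $C$. This proves (1). ∎

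## 6 From local to global

We use the following combination of [Ree92] and [TW26], stated as Propositions 6.1 and 6.2 in [GPW26].

**Proposition 6.1.** There is a constant $c_2$ such that the following holds for $\theta=c_2m^{20}$ and every set $X$ of $3\theta+1$ vertices of a graph $G$. In time $2^{\mathrm{poly}(m)}|V(G)|^{O(1)}$ one can find either

- a set $S$ of at most $\theta$ vertices such that each component of $G-S$ contains at most $2\theta$ vertices of $X$, or
- an $m$-mesh $M$ such that $|X\setminus V_2|\le\theta$ for all $(V_1,V_2)\in\mathcal T_M$.

*Proof of Theorem 1.1.* Take $m$ from Theorem 5.1, so that $\theta=O(n^{4820})$. Assume that $G$ has no rainbow $k$-grid. We prove a stronger statement by induction on $|V(G)|$.

For every $X$ with $|X|\le3\theta+1$, there is a rooted decomposition as in the theorem whose root satisfies (2) and has $X$ in its apex set. Moreover, every other node satisfying (2) has the adhesion set to its parent in its apex set.

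If $|V(G)|\le3\theta+1$, use one bag consisting of apices. Otherwise enlarge $X$ to size $3\theta+1$ and apply Proposition 6.1. In each case below, we recurse on induced subgraphs with prescribed sets of size at most $3\theta$. Each prescribed set contains all vertices of $X$ in its subgraph, so the subgraph is proper.

*Case 1: we obtain $S$.* Take the root bag $X\cup S$, consisting of apices. For each component $C$ of $G-S$, recurse on $G[C\cup S]$ with the set $S\cup(X\cap C)$.

*Case 2: we obtain $M$, and Theorem 5.1 gives a separation $(V_1,V_2)$.* Take the root bag $X\cup(V_1\cap V_2)$, consisting of apices. Attach a leaf with bag $V_2$, which satisfies (1). Recurse on $G[V_1]$ with the set $(X\setminus V_2)\cup(V_1\cap V_2)$.

*Case 3: we obtain $M$, and Theorem 5.1 gives $U$.* Take the root bag $U\cup X$. For each component $C$ of $G-U$, recurse on $G[C\cup N(C)]$ with the set $N(C)\cup(X\cap C)$. This set has size at most $O(n^{238})+\theta\le3\theta$.

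At the root, use the near embedding from Theorem 5.1 and add $X$ to its apex set. When this deletes a boundary vertex of a vortex, merge its bag with a neighbouring bag. If a vortex loses all its boundary vertices, move it into the apex set. The width and the number of apices are then $O(\theta n^{236})=O(n^{5056})$. Part (3) of Theorem 5.1 gives (C1) and (C2).

In every case, attach the recursive decompositions by their roots. Each new adhesion set lies in the apex set of the child. So the near embeddings already constructed remain valid and still confine their colours.

*Running time.* In Section 5.2, maximality of $Y_x$ was used only for Lemma 5.2. We can therefore enlarge $Y_x$ by minimum cuts until $x$ is bad or that lemma holds. The cross of Proposition 2.2 is found by solving two-disjoint-paths problems on quadruples of rails. The remaining steps are greedy procedures, flow computations, or polynomial-time applications of the cited results. The recursion has polynomially many calls, since the sets $V(G)\setminus X$ of the children are disjoint and shrink. ∎

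## 7 Lower bounds

We need two further known facts.

**Proposition 7.1** ([TW23]). In a near embedding with all parameters at most $f$, the set of apices and vortex vertices has bidimensionality bounded in terms of $f$.

**Proposition 7.2** ([BFLPST16]). Suppose every vertex of a planar graph is within two edges of one of $b$ given vertices. Then its vertex set has a partition $Y_0,Y_1,\dots,Y_\ell$ with $|Y_0|,\ell\in O(b)$ such that, for $j\ge1$, we have $N(Y_j)\subseteq Y_0$, $|N(Y_j)|=O(1)$, and $Y_j$ induces a graph of treewidth $O(1)$.

### 7.1 The examples

Fix $b$, and let $N$ be sufficiently large in terms of $f$. Take a plane grid with $q+b$ square holes of side $N$ in a row, at distance $N$ from one another and from the perimeter. Give colour $i$ to the boundary of the $i$th hole, for $i\le q$. Treat each of the other $b$ holes as follows.

- For $H^1$, join its top side to its bottom side by a matching that reverses their left-to-right order.
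- For $H^2$, divide its top side into consecutive quadruples $u_1,u_2,u_3,u_4$ and add the edges $u_1u_3$ and $u_2u_4$.

Obtain $G^j$ from $H^j$ by refining every unit square into an $(N\times N)$-grid. New vertices on the boundary of a coloured hole receive its colour.

**Lemma 7.3.** Every decomposition of $G^1$ as in Theorem 1.2 has a near embedding of Euler genus at least $b$. Every such decomposition of $G^2$ has a near embedding with Euler genus $g'$ and $b'$ vortices, where $g'+2b'\ge(b-2)/2$.

*Proof.* The refined squares all induce the same tangle of order $f+1$. This tangle points to a node $t$ of the decomposition. Every colour is joined to it by more than $f$ disjoint paths, so the torso at $t$ has a near embedding.

There is a model of $H^j$ in $G^j$ in which every branch set contains a large part of a refined square. All these branch sets meet $\beta(t)$. So $H^j$ is a minor of the torso.

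Call a vertex of $H^j$ *dirty* if its branch set in the torso meets an apex or a vortex, and *clean* otherwise. There is $K=K(f)$ such that every rectangular subgrid has at most $K$ dirty vertices at distance at least $K$ from its perimeter.

Indeed, otherwise many dirty vertices lie in widely spaced columns, or in widely spaced rows. Open a frame as in Lemma 3.1, and shift it so that each of its lanes passes through one of them. This gives a large grid model with a dirty vertex in every branch set, contrary to Proposition 7.1.

The surroundings of a hole are covered by four such rectangles. So each hole has a clean cycle around it, at distance between $N/8$ and $N/4$.

In $H^1$, the matching joins the squares above and below a hole into another rectangular grid. Three clean columns of that grid, together with the clean cycle, form a subdivision of $K_{3,3}$. Thus the embedded graph $G_0$ has $b$ disjoint non-planar minors, and its Euler genus is at least $b$.

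In $H^2$, choose a clean horizontal path above all the holes and another below them. Connect each of the $b$ clean cycles to both by clean vertical paths.

Each quadruple, together with the two grid rows next to it, contains a $K_5$ minor. Extend it by a column to the clean cycle. This gives about $N/4$ disjoint connected subgraphs at each hole. At most $f$ of them meet an apex, and at most $f$ are entirely clean. So one of them yields a path in $G_0$ from the clean cycle to the boundary of a vortex.

Place a new vertex in each vortex disc, adjacent to its boundary vertices, and connect the new vertices through $b'-1$ handles. We obtain a $K_{3,b}$ minor in a surface of Euler genus at most $g'+2b'$. Euler's formula gives the claim. ∎

### 7.2 The examples have no rainbow grid

**Lemma 7.4.** For large $k$, if $G^1$ has a rainbow $k$-grid, then $b=\Omega(qk^2)$.

*Proof.* The graph $G^1$ embeds with Euler genus at most $2b$, with the coloured holes as faces. Add a vertex in each of these faces, adjacent to its boundary.

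The $(k\times k)$-grid contains two disjoint combs. One consists of the first column and the rows congruent to $1$ modulo $4$. The other consists of the last column and the rows congruent to $3$ modulo $4$. In each case, omit the opposite column. The inner vertices of the even rows give $\ell=\Omega(k^2)$ vertices adjacent to both combs.

A rainbow grid therefore gives a $K_{q+2,\ell}$ minor, whose Euler genus is at least $q(\ell-2)/2$. ∎

Draw $G^2$ in the plane so that each pair of added edges crosses once, inside its hole. The crossing points in a hole then lie on a common face. We may subdivide edges freely.

**Lemma 7.5.** Among any $\ell$ disjoint connected subgraphs of $G^2$, only $O(\ell+b)$ pairs cross.

*Proof.* Discard the subgraphs without crossings, and turn the crossings of the others into vertices. Contract all edges not incident with these new vertices. Add a vertex in each of the $b$ holes, adjacent to its crossings.

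The resulting planar graph satisfies Proposition 7.2. Each of its vertices belongs to at most two of our subgraphs, and two subgraphs cross exactly when they now share a vertex. Only $O(b)$ pairs meet in $Y_0$.

Suppose that $\ell_j$ subgraphs are contained in $Y_j$. Their intersection graph has bounded treewidth, and so has $O(\ell_j)$ edges. Only $O(1)$ other subgraphs meet $Y_j$, since they must meet $N(Y_j)$. Hence $O(\ell_j+1)$ pairs meet in $Y_j$. Summing over $j$ proves the lemma. ∎

**Lemma 7.6.** For large $k$, if $G^2$ has a rainbow $k$-grid, then $b=\Omega(\nu(q,k))$.

*Proof.* Let the branch sets be trees $B_v$. After subdividing, we may assume that the model edges between them are uncrossed. In each $B_v$, choose a *root* on every coloured hole. By Lemma 7.5, and since $n=o(\nu(q,k))$, it suffices to find at most $n$ disjoint trees with $\Omega(\nu(q,k))$ crossing pairs.

*One colour.* Order the grid vertices by their roots around the hole. If the ends of edges $uv$ and $xy$ interleave, then $B_u\cup B_v$ crosses $B_x\cup B_y$. Each crossing pair of trees accounts for at most 16 pairs of edges. Proposition 2.7 gives $\Omega(k^2\log k)$ crossing pairs.

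*Two colours.* Pair up the grid vertices so that paired roots are opposite in the cyclic order on the first hole, leaving at most one vertex unpaired. For a pair $u,v$, the union of $B_u$, $B_v$ and the second hole contains a curve between these two roots. It separates the two arcs of roots between them.

So $u$, $v$, and the vertices whose trees cross $B_u$ or $B_v$ separate two sets of $\Omega(k^2)$ vertices in the grid. Such a separator has size $\Omega(k)$. Summing over the pairs gives $\Omega(k^3)$ crossing pairs.

*At least three colours.* Since degrees are bounded, each $B_v$ contains $\Omega(q)$ disjoint subtrees with three roots each. To find them, repeatedly remove a lowest subtree with at least three roots. This gives $\ell=\Omega(qk^2)$ trees, with $\ell\le n$.

Any $\alpha$ of these that pairwise do not cross yield a simple planar bipartite graph with $q+\alpha$ vertices and $3\alpha$ edges. Hence $\alpha\le2q$. By Turán's theorem, at least $\ell^2/(4q)-\ell/2=\Omega(qk^4)$ pairs cross. ∎

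*Proof of Theorem 1.2.* Choose $b$ to be a sufficiently small constant multiple of $qk^2$ for $G^1$, and of $\nu(q,k)$ for $G^2$. Lemmas 7.4 and 7.6 exclude a rainbow $k$-grid, and Lemma 7.3 gives the stated bounds. ∎
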